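\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Causality, Tsirelson's bounds and Jordan algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
{\bf Abstract}
\end{center}

{\small Tsirelson's bound limits the CHSH expression to $2\sqrt2$ in quantum mechanics. Choudhary, Kar, Kunkri and Rahaman obtained it from no signalling and the joint measurability of unsharp spin observables. Barnum et al.\ [{\it Phys. Rev. Lett.} {\bf 104} (2010) 140401] later showed that no signalling enforces the quantum bound of every bipartite Bell expression when the local systems are quantum. We determine all finite-dimensional systems with unrestricted measurements for which no signalling has this consequence. They are the direct sums of real, complex and quaternionic quantum systems and of systems whose state space is a Euclidean ball. Every other system has no-signalling correlations which are not even almost quantum. If the system is not a Euclidean Jordan algebra, two binary measurements on each side already reveal this. The octonionic three-level system passes every test of that size and fails a larger one.}

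\section{Introduction}

Two separated observers, Alice and Bob, can obtain correlations which no local hidden variable model explains. In the simplest experiment, the CHSH scenario, each of them chooses between two binary measurements. The CHSH expression \cite{chsh} is then at most $2$ for local models and at most $2\sqrt2$ in quantum mechanics \cite{tsirelson}. More generally, the supremum of a linear Bell expression over quantum correlations is called its Tsirelson bound. Causality alone does not explain these bounds, since no-signalling correlations can give the CHSH expression the value $4$ \cite{pr}.

Causality does explain them when something is known about the local system. Buhrman and Massar \cite{massar} derived the bound $2\sqrt2$ from no signalling and local unitary dynamics. Choudhary, Kar, Kunkri and Rahaman \cite{ckkr} derived it from no signalling and the joint measurability of two unsharp spin observables. The relation between joint measurability and the CHSH value was later extended to all quantum systems \cite{wolf} and to general probabilistic theories \cite{banik,stevens}. The strongest statement in this direction is that local quantum measurements and no signalling imply \emph{all} bipartite Tsirelson bounds \cite{barnum,acin}.

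These results give sufficient conditions. They leave open how much of quantum mechanics the local system must possess for the argument to succeed. Two earlier works come close to this question. Garner and M\"uller \cite{garner} showed that the systems which embed linearly into quantum theory are the special Euclidean Jordan algebras. A quantum model for a table of Bell probabilities, however, need not respect any linear relation among the states or the effects of the system. Sainz et al.\ \cite{sainz} considered the almost quantum correlations \cite{almost}, a set strictly larger than the quantum one. Using three parties, they showed that a theory with unrestricted measurements cannot reproduce this set. Quantum structure has also been inferred recently from tests based on teleportation \cite{dmello,streltsov}, which need measurements on composite systems.

Here we find the necessary and sufficient condition. Alice holds an arbitrary finite-dimensional system on which every mathematically consistent measurement is allowed, and Bob is restricted only by no signalling. We prove the following.

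\begin{itemize}
\item[(A)] {\it In the CHSH scenario, all correlations of the system are quantum if and only if all are almost quantum, and this happens if and only if the system is a Euclidean Jordan algebra.}
\item[(B)] {\it In all bipartite scenarios taken together, all correlations of the system are quantum if and only if all are almost quantum, and this happens if and only if the system is a special Euclidean Jordan algebra. Every other system exceeds some Tsirelson bound without signalling.}
\end{itemize}

No symmetry, dynamics, spectral property or rule of composition is assumed. Section 2 fixes the setting and derives two inequalities. Section 3 recalls the Jordan-algebraic systems and gives the sufficiency parts of (A) and (B), which follow from known results. The necessity parts are new and occupy Sections 4 to 6.

\section{No signalling, almost quantum correlations and two inequalities}

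A \emph{system} consists of a finite-dimensional real vector space $V$, a closed convex cone $C\subset V$ with $C\cap(-C)=\{0\}$, and an interior point $u$ of $C$. We write $X\le Y$ for $Y-X\in C$. An \emph{effect} is an element $E$ with $0\le E\le u$, and we put $E^\perp=u-E$. Every finite family of effects with sum $u$ is a measurement. This is the no-restriction hypothesis.

Let $C^*$ be the cone of linear functionals which are non-negative on $C$. The \emph{states} are the $\omega\in C^*$ with $\omega(u)=1$. They form a compact set, and $X\ge0$ exactly when $\omega(X)\ge0$ for all states. For $X\ge0$ we denote by $\|X\|$ the largest value of $\omega(X)$ over states.

Bob's apparatus is left unspecified. When he chooses the setting $y$ and finds the outcome $b$, Alice's system is left in an unnormalised state $\sigma_{b|y}\in C^*$. He cannot signal to her exactly when
\begin{equation}\label{ns}
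\sum_b\sigma_{b|y}=\rho
\end{equation}
is the same state for every $y$. If Alice's setting $x$ is the measurement $\{E_{a|x}\}$, the joint probabilities are
\begin{equation}\label{corr}
p(a,b|x,y)=\sigma_{b|y}(E_{a|x}).
\end{equation}
Every finite table (\ref{corr}) subject to (\ref{ns}) will be called a \emph{correlation of the system}. Thus a bound holds for all correlations of the system precisely when its violation would imply signalling.

A correlation is \emph{quantum} if it arises from local measurements on a state of a tensor product of Hilbert spaces. It is \emph{almost quantum} \cite{almost} if there are a unit vector $\psi$ and projective measurements $\{M_{a|x}\}$, $\{N_{b|y}\}$ on one Hilbert space such that
$$
M_{a|x}N_{b|y}\psi=N_{b|y}M_{a|x}\psi,\qquad p(a,b|x,y)=(\psi,M_{a|x}N_{b|y}\psi).
$$
Quantum correlations are almost quantum.

From now on an outcome carries the label of its setting with it. Put $v(a,b)=M_aN_b\psi$ and keep only the real part of the inner product. We obtain vectors in a real Hilbert space with three properties.
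\begin{itemize}
\item[(Q1)] $|v(a,b)|^2=p(a,b)$.
\item[(Q2)] $v(a,b)\perp v(a',b')$ if $a,a'$ are different outcomes of one setting, or if $b,b'$ are.
\item[(Q3)] The sum of $v(a,b)$ over the outcomes $b$ of a setting is a vector $\alpha(a)$ independent of that setting. Likewise the sum over $a$ is a vector $\beta(b)$.
\end{itemize}
Only these properties will be used. They imply that $\psi=\sum_a\alpha(a)=\sum_b\beta(b)$ is a unit vector and that
\begin{equation}\label{basic}
(\alpha(a),\beta(b))=(\psi,v(a,b))=p(a,b),\qquad |\beta(b)|^2=(\psi,\beta(b))=p(b).
\end{equation}
The conditions (Q1)--(Q3) are linear in the Gram matrix of the vectors. The correlations admitting such vectors therefore form a compact convex set, which contains the quantum set. By separation, a correlation admitting no such vectors exceeds a Tsirelson bound.

Suppose now that a setting of Alice with outcomes $a_i$ and a setting of Bob with outcomes $b_i$ are perfectly correlated, so that $p(a_i,b_j)=0$ for $i\ne j$. Suppose also that Bob's outcome $g$ implies Alice's outcome $f$, so that $p(f',g)=0$ for the other outcomes $f'$ of the setting of $f$. Then $\alpha(a_i)=\beta(b_i)$ and $\beta(g)=v(f,g)$. With (Q2) this gives
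\begin{equation}\label{key}
(v(f,b_i),\beta(g))=(\beta(b_i),v(f,g))=(\alpha(a_i),\beta(g))=p(a_i,g).
\end{equation}

In the CHSH scenario, let Alice's settings have the outcomes $A,\bar A$ and $A',\bar A'$, and let Bob's have $B,\bar B$ and $B',\bar B'$. If $p(A,B)=p(A',B)=0$, then $\beta(B)=v(\bar A,B)=v(\bar A',B)$. The vectors $\beta(B)$, $v(A,B')$ and $v(A',\bar B')$ are then mutually orthogonal. By (\ref{basic}) and Bessel's inequality for $\psi$, their squared lengths add up to at most $1$. Hence
\begin{equation}\label{I}
p(A,B)=p(A',B)=0\quad\Longrightarrow\quad p(A,B')+p(A',\bar B')\le p(\bar B).
\end{equation}
For quantum correlations this follows from the known fact that two such zeros force locality \cite{rai,chen}. Next, apply the Cauchy--Schwarz inequality to (\ref{key}) with $f=A'$ and $g=B'$:
\begin{equation}\label{II}
p(A,\bar B)=p(\bar A,B)=p(\bar A',B')=0\quad\Longrightarrow\quad p(A,B')^2\le p(B')\,p(A',B).
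\end{equation}
So \emph{every almost quantum correlation obeys (\ref{I}) and (\ref{II})}. Both statements are homogeneous in $p$, so we need not normalise $\rho$ when applying them.

\section{Jordan-algebraic measurements}

A Euclidean Jordan algebra is a finite-dimensional real inner product space with a commutative bilinear product $\circ$ and a unit $u$, such that
$$
X\circ(X^2\circ Y)=X^2\circ(X\circ Y),\qquad \ip{X\circ Y}{Z}=\ip{Y}{X\circ Z}.
$$
It becomes a system when $C$ is taken to be the set of squares. We need three standard theorems.

First, every such algebra is a direct sum of simple ones \cite{jnw,fk}. The simple ones are the Hermitian matrices over the real numbers, the complex numbers or the quaternions, the spin factors, whose state spaces are Euclidean balls, and the algebra $H_3(\mathbb O)$ of $3\times3$ Hermitian octonionic matrices. An algebra is \emph{special} if $H_3(\mathbb O)$ is not among its summands. The special algebras are exactly those isomorphic to unital algebras of complex Hermitian matrices with the product $\frac12(XY+YX)$.

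Second, the subalgebra generated by $u$ and any two elements is special. This is the Shirshov--Cohn theorem \cite[Theorem 7.2.5]{hos}.

Third, suppose that a cone is self-dual for some inner product and that its linear automorphisms act transitively on its interior. Then it is the cone of squares of a Euclidean Jordan algebra. This is the Koecher--Vinberg theorem \cite[Chapter III]{fk}.

Let the system be special, and realise it by complex Hermitian matrices. Each $\sigma\in C^*$ has the form $\sigma(X)={\rm Tr}(\hat\sigma X)$ with a unique $\hat\sigma\in V$. The spectral projections of $\hat\sigma$ are polynomials in $\hat\sigma$ and so lie in $C$. Therefore $\hat\sigma$ is positive semidefinite, and (\ref{ns}) gives $\sum_b\hat\sigma_{b|y}=\hat\rho$. Following \cite{ghjw}, take
$$
\psi=(\hat\rho^{1/2}\otimes I)\sum_k|k\rangle|k\rangle,\qquad
N_{b|y}=(\hat\rho^{-1/2}\hat\sigma_{b|y}\hat\rho^{-1/2})^T .
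$$
The inverse is taken on the support of $\hat\rho$, and the transposed projection onto its kernel is added to one outcome of each setting. Then $(\psi,E_{a|x}\otimes N_{b|y}\,\psi)=\sigma_{b|y}(E_{a|x})$. This is the argument of \cite{barnum,acin} in the present setting.

Now let the algebra be arbitrary, and let Alice have only two binary measurements, with effects $E$ and $F$. Restrict Bob's functionals to the special subalgebra generated by $u,E,F$. The elements $E,F$ remain effects there, because the square root of a positive element is a polynomial in that element. The same construction applies.

Thus {\it all correlations of a special Euclidean Jordan algebra are quantum, and all CHSH-scenario correlations of any Euclidean Jordan algebra are quantum.} For a spin-$\frac12$ system this contains the result of \cite{ckkr}.

\section{Existence of sharp measurements}

In this section and the next, the system is arbitrary except that its CHSH-scenario correlations obey (\ref{I}) and (\ref{II}). For $X\in C$ put
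$$
N(X)=\{\omega\in C^*:\omega(X)=0\}.
$$

A joint measurement of two effects $E,F$ would have the four outcomes $E+F-Z$, $Z-F$, $Z-E$ and $u-Z$, where $Z$ is the event that at least one of $E,F$ occurs. In general no $Z$ makes all four positive. Inequality (\ref{I}) guarantees a weaker substitute:
\begin{equation}\label{or}
\parbox{0.82\textwidth}{\it If the effects $E,F$ vanish on $N(X)$, then there is an effect $Z$ with $Z\ge E$ and $Z\ge F$ which vanishes on $N(X)$.}
\end{equation}
The proof uses the duality between joint measurements and Bell inequalities, as in \cite{wolf}. Let $K$ be the cone of all $Y\in V$ which are non-negative on $N(X)$. We must show that the affine space
$$
\{(Z-E,\;Z-F,\;u-Z,\;-Z):Z\in V\}
$$
meets the closed cone $C\times C\times C\times K$. Suppose it does not. The two sets are then a positive distance apart. Indeed, along a sequence with distance tending to zero the first and third entries keep $Z$ bounded, and a limit point would lie in both sets.

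Hence some linear functional $(\sigma_1,\sigma_2,\tau_1,\tau_2)$ is non-negative on the cone and negative on the affine space, where it must be constant. This means that $\sigma_1,\sigma_2,\tau_1\in C^*$, that $\tau_2\in N(X)$, and that
$$
\sigma_1+\sigma_2=\tau_1+\tau_2,\qquad \sigma_1(E)+\sigma_2(F)>\tau_1(u).
$$
Let Alice's outcomes $A,A'$ have the effects $E,F$. Let Bob's outcomes $B,\bar B,B',\bar B'$ prepare $\tau_2,\tau_1,\sigma_1,\sigma_2$ respectively. This correlation obeys (\ref{ns}) and violates (\ref{I}). The contradiction proves (\ref{or}).

Property (\ref{or}) was postulated by Ludwig as the axiom of sensitivity increase, and the sharp effects defined next are his decision effects \cite{ludwig}. We include proofs of the consequences we need.

Fix a functional which is strictly positive on $C\setminus\{0\}$, and maximise it over the compact set of effects vanishing on $N(X)$. By (\ref{or}), the maximiser is the greatest element of this set. Call it $s(X)$. Since $X\le\|X\|s(X)$, we have $N(s(X))=N(X)$. Effects of the form $s(X)$ will be called \emph{sharp}. So a sharp effect $q$ is the greatest effect vanishing on $N(q)$.

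For sharp $q$, let $C_q$ be the set of $Y\in C$ which vanish on $N(q)$, and let $V_q$ be its linear span. Then
\begin{equation}\label{dom}
Y\le\|Y\|\,q\qquad(Y\in C_q).
\end{equation}
In particular $\|q\|=1$ if $q\neq0$. Also, a non-zero $Y\in C_q$ attains its maximum only at states with $\omega(q)=1$. Therefore
\begin{equation}\label{zero}
Y\in C_q\ \text{ and }\ Y=0\text{ on }N(q^\perp)\quad\Longrightarrow\quad Y=0 .
\end{equation}
Three facts follow.

(a) {\it If $q$ is sharp, so is $q^\perp$.} The element $Y=s(q^\perp)-q^\perp$ is positive and vanishes on $N(q^\perp)$. It lies in $C_q$ because $Y\le q$. By (\ref{zero}) it is zero.

(b) {\it If $q_1\le q$ are sharp, so is $q-q_1$.} Put $h=s(q-q_1)$. The effect $q-q_1$ vanishes on $N(q)$ and on $N(q_1^\perp)$, and hence so does $h$. By (a), $h\le q$ and $h\le q_1^\perp$. A state with $\omega(h)=1$ therefore has $\omega(q-q_1)=1$. So $h-(q-q_1)\in C_h$ vanishes on $N(h^\perp)$, and it is zero by (\ref{zero}).

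(c) {\it If $0\ne X\in C$, then $X\ge\epsilon\,s(X)$ for some $\epsilon>0$.} Put $q=s(X)$ and $Y=q-X/\|X\|\in C_q$. A state with $\omega(Y)=1$ would have $\omega(q)=1$ and $\omega(X)=0$, contrary to $N(X)=N(q)$. So $\|Y\|<1$, and (\ref{dom}) gives $X/\|X\|\ge(1-\|Y\|)q$.

Call a minimal non-zero sharp effect an \emph{atom}. If $q_1\le q$ are distinct sharp effects, then $V_{q_1}$ is a proper subspace of $V_q$, since $q$ cannot vanish on $N(q_1)$. By (b) and induction on $\dim V_q$, every sharp effect is a sum of atoms. More generally, every $X\in V_q$ has a spectral decomposition
\begin{equation}\label{spec}
X=\sum_ix_ie_i,\qquad\sum_ie_i=q,\qquad e_i\text{ atoms},\quad x_i\in\mathbb R .
\end{equation}
To see this for $q\ne0$, let $x$ be the largest number with $X-xq\ge0$. It exists by (\ref{dom}). By (c), the sharp effect $q_1=s(X-xq)\le q$ differs from $q$. Decompose $X-xq\in V_{q_1}$ by induction, and write $q-q_1$ as a sum of atoms. This gives (\ref{spec}).

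A state with $\omega(e_i)=1$ vanishes on the other atoms in (\ref{spec}), so that $\omega(X)=x_i$. Hence $X\ge0$ exactly when all $x_i\ge0$. Taking $q=u$, we see that the atoms generate the cone $C$ and span $V$. Taking $q$ to be an atom $e$, we see that $V_e=\mathbb Re$.

\section{Absence of Jordan structure implies violation of a Tsirelson bound}

We now use (\ref{II}). It will show that transition probabilities between pure states are symmetric and that filters preserve purity. These are the pure state properties which Alfsen and Shultz \cite{as} and Araki \cite{araki} took as axioms on the way to Jordan algebras. Here they are consequences of a bound on correlations.

Let $q$ be sharp, let $F$ be an effect and let $\eta$ be a state with $\eta(F)=1$. Suppose that $\tau\in N(q^\perp)$ satisfies $\tau(Y)>\eta(Y)$ for every non-zero $Y\in C_q$. We claim that
\begin{equation}\label{cs}
\eta(q)^2\le\tau(F).
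\end{equation}
Choose $\mu$ in the relative interior of $N(q)$. An element $Y\in C$ with $\mu(Y)=0$ vanishes on all of $N(q)$ and so lies in $C_q$. Thus $\mu$ is strictly positive on the compact set
$$
\{Y\in C:\ \|Y\|=1,\ \tau(Y)\le\eta(Y)\}.
$$
It follows that $\tau+k\mu-\eta\in C^*$ for large $k$. Let Alice's outcomes $A,A'$ have the effects $q,F$. Let Bob's outcomes $B,\bar B,B',\bar B'$ prepare
$$
\tau,\qquad k\mu,\qquad\eta,\qquad\tau+k\mu-\eta
$$
respectively. Then (\ref{ns}) holds, the three probabilities on the left of (\ref{II}) vanish, and (\ref{II}) becomes (\ref{cs}).

Let $e,f$ be atoms, and let $\omega,\eta$ be states with $\omega(e)=\eta(f)=1$. Since $V_e=\mathbb Re$, we may use (\ref{cs}) with $q=e$, $F=f$ and $\tau=\lambda\omega$, for any $\lambda>\eta(e)$. Letting $\lambda$ decrease to $\eta(e)$ gives $\eta(e)\le\omega(f)$. Exchanging the roles of $e$ and $f$, we get
\begin{equation}\label{sym}
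\eta(e)=\omega(f).
\end{equation}
The left side does not depend on the choice of $\omega$, and the atoms $f$ span $V$. So there is exactly one state with $\omega(e)=1$, which we call $\omega_e$.

If a combination of atoms $\sum c_ie_i$ is zero, then $\sum c_i\omega_{e_i}(f)=\omega_f(\sum c_ie_i)=0$ for every atom $f$. Hence the rule $\ip{e}{Y}=\omega_e(Y)$ extends to a bilinear form on $V$, and (\ref{sym}) makes it symmetric. The atoms in (\ref{spec}) are orthonormal for this form, so
\begin{equation}\label{trace}
\ip XX=\sum_ix_i^2,\qquad \tr X:=\ip uX=\sum_ix_i,\qquad x_i=\ip X{e_i}.
\end{equation}
The form is thus an inner product. It is non-negative on $C\times C$, since the atoms generate $C$. Conversely, if $\ip XY\ge0$ for all $Y\in C$, then all $x_i\ge0$. So \emph{the cone $C$ is self-dual}.

For sharp $q$, let $P_q$ be the orthogonal projection onto $V_q$. The space $V_q$ is spanned by atoms $e\le q$, and for these $\omega_e\in N(q^\perp)$. So $V_q\perp V_{q^\perp}$. The map $P_q$ is positive: if $Y\ge0$ and $P_qY$ is decomposed as in (\ref{spec}), then $x_i=\ip{P_qY}{e_i}=\ip Y{e_i}\ge0$.

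Let $f$ be an atom and put $c=\ip fq=\tr P_qf$. We may use (\ref{cs}) with $F=f$, $\eta=\omega_f$ and $\tau=\ip{P_qf+\epsilon q}{\cdot\,}$ for any $\epsilon>0$, because $\tau(Y)-\eta(Y)=\epsilon\tr Y$ on $C_q$. As $\epsilon\to0$ we obtain
$$
(\tr P_qf)^2\le\ip{P_qf}{P_qf}.
$$
The spectral coefficients of $P_qf$ are non-negative, so by (\ref{trace}) at most one of them is non-zero. The same holds for $q^\perp$. For $0<c<1$ we therefore have
\begin{equation}\label{pure}
P_qf=c\,e_1,\qquad P_{q^\perp}f=(1-c)\,e_2
\end{equation}
with atoms $e_1\le q$ and $e_2\le q^\perp$. If $c=1$, then $P_qf$ is an atom and has the same length as $f$, so $f\in V_q$. Similarly $f\in V_{q^\perp}$ if $c=0$.

For $t>0$ consider the linear map
\begin{equation}\label{lambda}
\Lambda_t=P_q+t\,(1-P_q-P_{q^\perp})+t^2P_{q^\perp}.
\end{equation}
We show that $\Lambda_tf\ge0$ for every atom $f$. This is clear if $c$ is $0$ or $1$. Otherwise put $h=e_1+e_2$, which is sharp by (a) and (b) since $h^\perp=e_1^\perp-e_2$. By (\ref{pure}), $\omega_f(h)=c+(1-c)=1$. So $h^\perp$ vanishes on $N(f^\perp)$, which is the ray through $\omega_f$. This gives $h^\perp\le f^\perp$, that is, $f\le h$.

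Consequently $O=f-ce_1-(1-c)e_2$ lies in $V_h$. It is orthogonal to $e_1$ and $e_2$, and it has $\tr O=0$ and $\ip OO=2c(1-c)$. The element
$$
\Lambda_tf=ce_1+tO+t^2(1-c)e_2\in V_h
$$
thus has trace $c+t^2(1-c)>0$, and
$$
\ip{\Lambda_tf}{\Lambda_tf}=c^2+2t^2c(1-c)+t^4(1-c)^2=(\tr\Lambda_tf)^2 .
$$
Since $\tr h=2$, its decomposition (\ref{spec}) in $V_h$ has two coefficients. By (\ref{trace}) their sum is positive and their product is zero. Hence $\Lambda_tf\ge0$.

So $\Lambda_t$ maps $C$ into itself, and so does its inverse $\Lambda_{1/t}$. Now take an interior point $X$ of $C$ and write $X=\sum x_ie_i$ with $\sum e_i=u$ and all $x_i>0$. The map (\ref{lambda}) with $q=e_i^\perp$ and $t=\sqrt{x_i}$ multiplies $e_i$ by $x_i$ and fixes the other $e_j$. The product of these maps is an automorphism of $C$ taking $u$ to $X$. Thus \emph{the automorphisms of $C$ act transitively on its interior}.

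By the Koecher--Vinberg theorem, $C$ is the cone of squares of a Euclidean Jordan algebra. Transporting the product by an automorphism of $C$, we can make $u$ its unit. We conclude that {\it a system which is not a Euclidean Jordan algebra has a no-signalling correlation in the CHSH scenario which violates (\ref{I}) or (\ref{II}).} Together with Sections 2 and 3, this proves (A).

\section{Octonionic quantum mechanics violates a Tsirelson bound}

To prove (B) it remains to exclude the summand $H_3(\mathbb O)$. A correlation of a summand is a correlation of the whole system: extend Bob's functionals by zero, and add the unit of the other summands to one outcome of each of Alice's measurements. So let $V=H_3(\mathbb O)$, with $\ip XY=\tr(X\circ Y)$.

We use the following standard facts \cite{fk,yokota}. A \emph{frame} is a triple of mutually orthogonal primitive idempotents with sum $u$. Every element is a real combination of the members of a frame. Every primitive idempotent, and every orthogonal pair of them, belongs to a frame. Primitive idempotents have trace $1$, and their positive multiples form the extreme rays of $C$. Let $e_1,e_2,e_3$ be the diagonal frame. For $i\ne j$, let $V_{ij}$ be the $8$-dimensional space of matrices supported on the entries $(i,j)$ and $(j,i)$. Then
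\begin{equation}\label{peirce}
x\circ y=\tfrac12\ip xy\,(e_i+e_j)\qquad(x,y\in V_{ij}).
\end{equation}
Finally, the derivations of $V$ which annihilate $e_1,e_2,e_3$ form a Lie algebra $\mathfrak d$ isomorphic to $\mathfrak{so}(8)$, which is compact and simple.

Choose positive numbers $r_1,r_2,r_3$, not all equal, with $\sum r_i^2=1$. Let $U$ multiply the $(i,j)$ entry of a matrix by $r_ir_j$. This is the quadratic representation of $\sum r_ie_i$, and it is a self-adjoint automorphism of $C$.

Let the settings of both parties be the frames. Alice measures her frame, and Bob's outcome $g$ prepares the functional $\ip{Ug}{\cdot\,}$. Condition (\ref{ns}) holds with $\rho=\ip{Uu}{\cdot\,}$, and
\begin{equation}\label{oct}
p(f,g)=\ip f{Ug}=\ip{Uf}g .
\end{equation}
For complex matrices this would describe a pure state with Schmidt coefficients $r_i$.

Suppose that every restriction of (\ref{oct}) to finitely many settings admits vectors satisfying (Q1)--(Q3). Their Gram matrices have entries in $[-1,1]$. Positivity and (Q1)--(Q3) amount to closed conditions, each involving finitely many entries. By Tychonoff's theorem there is then a single Gram kernel, and hence a single family of vectors, for all settings at once. We derive a contradiction.

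We first show that $v(f,g)$ depends linearly on $f$ and $g$. At the outset it might even depend on the frames in which they occur. For an outcome $f$ of Alice put
$$
w(f)=\sum_ir_i^{-2}\,v(f,e_i),
$$
where the $e_i$ are the outcomes of Bob's diagonal frame. There is a primitive idempotent $g$ with $Ug=\kappa f$ and $\kappa>0$. Regard it as an outcome of any frame of Bob containing it. By (\ref{oct}), $g$ implies $f$, and the two diagonal frames are perfectly correlated. Hence (\ref{key}), (Q1) and (\ref{basic}) give
$$
(v(f,e_i),\beta(g))=\kappa\ip f{e_i},\qquad|v(f,e_i)|^2=r_i^2\ip f{e_i},\qquad|\beta(g)|^2=\kappa .
$$
Also $\sum_ir_i^{-2}\ip f{e_i}=\ip{U^{-1}f}u=1/\kappa$. It follows that $(w(f),\beta(g))=1$ and $|w(f)|^2=1/\kappa$. So $|\beta(g)-\kappa w(f)|^2=\kappa-2\kappa+\kappa=0$, that is,
\begin{equation}\label{star}
\beta(g)=\kappa\,w(f).
\end{equation}
By (\ref{basic}), this gives $(\alpha(f'),w(f))=\ip{f'}f$ for every outcome $f'$ of Alice.

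Let $\sum_jc_jf_j=0$ be any linear relation among Alice's outcomes, taken from any frames. The three vectors $\Delta_i=\sum_jc_jv(f_j,e_i)$ are mutually orthogonal by (Q2). Therefore
$$
0=\sum_{j,k}c_jc_k\ip{f_j}{f_k}=\Big(\sum_i\Delta_i,\ \sum_ir_i^{-2}\Delta_i\Big)=\sum_ir_i^{-2}|\Delta_i|^2,
$$
and so $\sum_jc_j\alpha(f_j)=0$. For any frame $g_1,g_2,g_3$ of Bob, the three vectors $\sum_jc_jv(f_j,g_l)$ are mutually orthogonal and add up to this zero vector. Each of them therefore vanishes.

Since (\ref{oct}) is symmetric, the same holds with the parties exchanged. Thus $v$ extends to a bilinear map on $V\times V$, with $\beta(Y)=v(u,Y)$ and $\psi=v(u,u)$. Equations (\ref{basic}) and (\ref{star}) extend to
\begin{equation}\label{lin}
(v(X,Y),\psi)=\ip X{UY},\qquad\beta(U^{-1}X)=\sum_kr_k^{-2}\,v(X,e_k).
\end{equation}

Next we examine the inner products of these vectors. Let $\mathcal B$ be the space of bilinear forms $b$ on $V$ which vanish on every pair of orthogonal primitive idempotents. Expanding $X$ in a frame, we see that each $b\in\mathcal B$ obeys
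\begin{equation}\label{forms}
b(X,u)=b(u,X),\qquad b(X,X)=b(X^2,u),\qquad b(X,X^2)=b(X^2,X).
\end{equation}
The second identity determines the symmetric part of $b$. Hence
\begin{equation}\label{split}
b(X,X')=b(X\circ X',u)+\ip{DX}{X'}
\end{equation}
for a skew-adjoint operator $D$. The third identity says that $\ip{DX}{X^2}=0$. Polarising it gives
$$
\ip{DX}{Y\circ Z}+\ip{DY}{Z\circ X}+\ip{DZ}{X\circ Y}=0 .
$$
As $X$ is arbitrary, this means $D(Y\circ Z)=DY\circ Z+Y\circ DZ$. So $D$ is a derivation.

By (Q2), the expression
$$
\Gamma(X,X';Y,Y')=(v(X,Y),v(X',Y'))
$$
belongs to $\mathcal B$ as a function of $(X,X')$, and also as a function of $(Y,Y')$. It is therefore a finite sum
\begin{equation}\label{gamma}
\Gamma(X,X';Y,Y')=\sum_mb_m(X,X')\,b'_m(Y,Y'),\qquad b_m,b_m'\in\mathcal B .
\end{equation}
Let $D_m,D_m'$ be the derivations attached to $b_m,b_m'$ by (\ref{split}). From (\ref{forms}) and (\ref{lin}) we also get
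\begin{equation}\label{norm}
|v(X,Y)|^2=\Gamma(X^2,u;Y^2,u)=\ip{X^2}{U(Y^2)}.
\end{equation}

Take $x\in V_{ij}$ with $x^2=e_i+e_j$. By (\ref{norm}), $|v(x,x)|^2=r_i^2+r_j^2$ and $|v(x,e_i)|^2=r_i^2$. Since $Ux=r_ir_jx$, equation (\ref{lin}) gives $\beta(x)=r_ir_j\sum_kr_k^{-2}v(x,e_k)$, a sum of orthogonal vectors. Using the first identity in (\ref{forms}), we find
$$
(v(x,x),\beta(e_i))=\Gamma(x,u;x,e_i)=\Gamma(u,x;x,e_i)=(\beta(x),v(x,e_i))=r_ir_j .
$$
The same value is obtained with $e_j$ in place of $e_i$. The vectors $\beta(e_i),\beta(e_j)$ are orthogonal and have lengths $r_i,r_j$. The projection of $v(x,x)$ onto their span thus has squared length $r_j^2+r_i^2$, which is all of $|v(x,x)|^2$. Hence
\begin{equation}\label{rigid}
v(x,x)=\frac{r_j}{r_i}\,\beta(e_i)+\frac{r_i}{r_j}\,\beta(e_j),
\end{equation}
independently of the choice of $x$.

Choose an orthogonal basis $x_1,\dots,x_8$ of $V_{ij}$ with $\ip{x_k}{x_k}=2$. By (\ref{peirce}), $x_k^2=e_i+e_j$ and $x_k\circ x_l=0$ for $k\ne l$. For $k\neq l$, equations (\ref{rigid}), (\ref{gamma}) and (\ref{split}) give
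$$
r_i^2+r_j^2=\Gamma(x_k,x_l;x_k,x_l)=\sum_m\ip{D_mx_k}{x_l}\ip{D_m'x_k}{x_l}.
$$
The last sum vanishes for $k=l$, because the operators are skew-adjoint. Adding over the $56$ ordered pairs $k\ne l$, we obtain
\begin{equation}\label{sum}
56\,(r_i^2+r_j^2)=\sum_m\sum_{k,l=1}^8\ip{D_mx_k}{x_l}\ip{D_m'x_k}{x_l}.
\end{equation}

We finally show that the right side of (\ref{sum}) is the same for the three pairs $ij$. Multiplying each entry $(i,j)$ by $\epsilon_i\epsilon_j$, where $\epsilon_i=\pm1$, is an automorphism of $V$. Average a derivation $D$ over conjugation by these automorphisms. The result $\tilde D$ is a derivation, and it is the block-diagonal part of $D$ for the decomposition of $V$ into the diagonal matrices, $V_{12}$, $V_{13}$ and $V_{23}$. The matrix $\tilde De_i$ is diagonal and equals $2e_i\circ\tilde De_i$, so it is zero. Thus $\tilde D\in\mathfrak d$, and the right side of (\ref{sum}) equals
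$$
-4\sum_mK_{ij}(\tilde D_m,\tilde D_m'),\qquad\text{where}\quad K_{ij}(D,D')={\rm Tr}\,(DD'|_{V_{ij}}).
$$
Each $K_{ij}$ is an invariant symmetric bilinear form on $\mathfrak d$. Since $\mathfrak d$ is compact and simple, $K_{ij}$ is a multiple of the Killing form. Permutations of the indices $1,2,3$ are automorphisms of $V$. They act on $\mathfrak d$, preserve its Killing form and permute the three forms $K_{ij}$. Hence $K_{12}=K_{13}=K_{23}$.

Equation (\ref{sum}) now gives $r_1^2+r_2^2=r_1^2+r_3^2=r_2^2+r_3^2$, contrary to our choice of the $r_i$. We conclude that {\it whenever the $r_i$ are not all equal, the no-signalling correlation (\ref{oct}), restricted to a suitable finite set of frames, is not almost quantum and exceeds a Tsirelson bound.} Together with Sections 3 and 5, this proves (B).

\section{Discussion}

We have found exactly which systems have the property that exceeding any Tsirelson bound would imply signalling. Inequality (\ref{I}) yields a weak form of joint measurement, and through it a spectral theorem. Inequality (\ref{II}) yields a self-dual cone with a transitive group, and hence a Jordan algebra. Larger Bell experiments remove the octonionic summand. The systems that remain are those to which the arguments of \cite{ckkr,barnum,acin} extend.

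The single number $2\sqrt2$ would not have been enough. Consider the octagon model \cite{polygon}, with $V=\mathbb R\oplus\mathbb R^2$, $u=(1,0)$ and $C=\{(t,z):t\ge|z|_8\}$, where the unit ball of $|\cdot|_8$ is a regular octagon. Its extreme observables $2E-u$ are $\pm u$ and the vertices $z$ of the octagon. If one of Alice's observables is $\pm u$, the CHSH value is at most $2$. For two vertices it is at most $|z+z'|_8+|z-z'|_8$. This equals $2$ for equal or opposite vertices, $\sqrt2+\sqrt2$ for perpendicular ones, and $2+2\tan(\pi/8)=2\sqrt2$ otherwise. So the octagon obeys the CHSH bound of quantum mechanics, although by (A) it violates (\ref{I}) or (\ref{II}).

The almost quantum set is strictly larger than the quantum set already in the CHSH scenario \cite{almost}. By (A) and (B), no system has all its correlations in the larger set without having them all in the smaller one. Any principle whose allowed bipartite correlations lie between these two sets therefore selects the same systems. This complements \cite{sainz}, where the hypotheses are different: that work allows all measurements on composite systems, while we allow all no-signalling ensembles on a single system.

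The proofs use finite dimension, unrestricted measurements and the absence of any restriction on Bob beyond (\ref{ns}). A theory that forbids some measurements or some joint states can obey all Tsirelson bounds with a different state space, but then causality and the state space alone are not the reason. The restriction to two parties is necessary, since three locally quantum parties can exceed a Tsirelson bound without signalling \cite{acin}. Our treatment of the octonionic system does not give the smallest number of settings needed for a violation, or the size of that violation. These two questions, and the extension to infinite dimension, remain open.

\end{document}
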